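\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Multiplicative subshifts without entropy]{A short proof of the dimension formulas for multiplicative subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenyon, Peres and Solomyak found the Hausdorff and Minkowski dimensions of multiplicative subshifts and determined when they agree. We give a short proof of their theorem, in full generality, which uses no entropy and no variational problem. One identity for the measure of a cylinder yields both bounds on the Hausdorff dimension.
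\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m,q\ge2$ and let $\Sig_m=\{0,\ldots,m-1\}^\N$, where $\N=\{1,2,\ldots\}$. Two sequences whose longest common prefix has length $n$ are at distance $m^{-n}$. All logarithms are to base $m$. By a theorem of Furstenberg \cite{Furst}, the Hausdorff and Minkowski dimensions of a closed shift-invariant subset of $\Sig_m$ coincide. This usually fails when the digits are constrained along geometric progressions. The progressions $J_i=\{i,qi,q^2i,\ldots\}$ with $q\nmid i$ partition $\N$, and a nonempty closed set $\Om\subset\Sig_m$ determines the {\bf multiplicative subshift}
\[
X_\Om=\{x\in\Sig_m:\ x|J_i\in\Om\ \text{ whenever } q\nmid i\},\qquad x|J_i=(x_i,x_{qi},x_{q^2i},\ldots).
\]

The first case to be studied was the set $X_g$ of binary sequences satisfying $x_kx_{2k}=0$ for every $k$. Fan, Liao and Ma \cite{FLM} found that $\dim_M(X_g)=0.82429\ldots$ and asked for the Hausdorff dimension. Kenyon, Peres and Solomyak \cite{KPS,KPSnote} showed that it is $0.81137\ldots$, and in \cite{KPS} they treated every $\Om$. For constraints of finite type their result reads as follows.

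\begin{theorem}[{\cite[Lemma 1.2 and Theorem 1.3]{KPS}}]\label{th-sft}
Let $A$ be a primitive $m\times m$ matrix of zeros and ones, and let $X_A=\{x\in\Sig_m: A(x_k,x_{qk})=1\text{ for all }k\}$. The system $t_i^q=\sum_jA(i,j)t_j$ has exactly one positive solution, all its entries exceed $1$, and
\[
\dim_H(X_A)=\frac{q-1}{q}\log\sum_{i=0}^{m-1}t_i,\qquad
\dim_M(X_A)=(q-1)^2\sum_{k=1}^\infty\frac{\log|A^{k-1}|}{q^{k+1}},
\]
where $|B|$ is the sum of the entries of $B$. The dimensions agree exactly when all rows of $A$ have the same sum.
\end{theorem}

Our purpose is to simplify the proof of the general result, Theorem~\ref{th-main} below.

\subsection{The method and earlier work.}
In \cite{KPS} the two bounds on $\dim_H(X_\Om)$ are proved by different means. The upper bound comes from a telescoping formula for a particular measure $\PP$ \cite[Lemma 5.2]{KPS}. For the lower bound, the local dimension of a general product measure is estimated by a series of entropies, and the series is then summed for $\PP$ by means of conditional entropy \cite[Propositions 2.3 and 2.5(ii)]{KPS}. The exposition \cite{KPSnote} and the extensions \cite{Brunet,BHLL} also obtain their lower bounds through entropy.

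We keep the measure and the telescoping formula of \cite{KPS} and drop both entropy steps. The formula says that $-\frac1{qn}\log\PP[x_1\ldots x_{qn}]$ differs from the claimed dimension by $a_n(x)-a_{qn}(x)$, for certain averages $a_n(x)$. The upper bound holds because these averages are bounded. The lower bound holds because they converge almost surely, and \emph{their limit need not be computed}, since it cancels.

To prove convergence, we sort the positions $k$ by the power of $q$ dividing them. In \cite{KPS} the progressions are sorted by their number of terms up to $n$, which produces windows that move with $n$. Our classes are fixed, so the ordinary strong law of large numbers applies to each, and dominated convergence replaces the truncation estimates. The same lemma gives the Minkowski dimension. The table compares the shortest route through \cite{KPS}, leaving out the parts marked there as optional, with the present one.

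\medskip
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
 & {\bf in \cite{KPS}} & {\bf here}\\ \hline\hline
upper bound & telescoping formula & the same formula, \eqref{eq-key}\\ \hline
lower bound & truncated entropy estimate & \eqref{eq-key} and Lemma~\ref{lem-av}\\ \hline
matching the bounds & conditional entropy calculation & not needed\\ \hline
Minkowski dimension & two truncated counts & Lemma~\ref{lem-av}\\ \hline
case of equality & entropy series & convexity of $y^q$\\ \hline
\end{tabular}
\end{center}
\medskip

The idea of reading both bounds from one error term is McMullen's \cite{McM}, who used it for self-affine carpets; see also \cite[Chapter 4]{BP}. In the multiplicative setting, the closest work after \cite{KPS} is that of Fan, Schmeling and Wu \cite{FSW} on multiple ergodic averages. They use a Gibbs property analogous to \eqref{eq-key}, for finitely many states, together with a law of large numbers proved by covariance estimates. Our convergence statement could also be deduced from that law. Thus we claim no novelty for the measure, the identity, or the cancellation as such. Our contribution is to obtain from them the whole theorem, for arbitrary $\Om$, with the help of one elementary averaging lemma.

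\section{General result}

Write $x_1^n=x_1\ldots x_n$, and let $[u]$ be the set of sequences that begin with the word $u$. Put $\Pref_j(\Om)=\{\omega_1^j:\omega\in\Om\}$. The {\bf tree of prefixes} has $\Pref_j(\Om)$ as its $j$-th level. Its root is the empty word $\varnothing$, and the children of a prefix are the prefixes that extend it by one letter. The tree is {\bf spherically symmetric} if any two vertices on the same level have equally many children.

\begin{lemma}\label{lem-fix}
Let $(V,E)$ be a directed graph, possibly infinite, whose outdegrees lie between $1$ and $M<\infty$. The system
\begin{equation}\label{eq-t}
t_u^q=\sum_{v:\,uv\in E}t_v,\qquad u\in V,
\end{equation}
has exactly one positive solution bounded away from $0$ and $\infty$. Its entries lie in $[1,M^{1/(q-1)}]$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 2.2]{KPS}}]\label{th-main}
Let $\Om\subset\Sig_m$ be nonempty and closed, and let $t$ be the solution given by Lemma~\ref{lem-fix} on its tree of prefixes. Then:

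{\rm(i)} $\dim_H(X_\Om)=s$, where $s:=(q-1)\log t_\varnothing$.

{\rm(ii)} The Minkowski dimension exists, and
\begin{equation}\label{eq-mink}
\dim_M(X_\Om)=(q-1)^2\sum_{k=1}^\infty\frac{\log|\Pref_k(\Om)|}{q^{k+1}}.
\end{equation}

{\rm(iii)} The two dimensions are equal exactly when the tree is spherically symmetric.
\end{theorem}

To deduce Theorem~\ref{th-sft}, apply Lemma~\ref{lem-fix} to the graph of $A$. This gives the unique positive vector $(t_i)$, with $t_i\ge1$. If $t_i=1$, then $i$ has a single successor $j$, and $t_j=1$. By induction, row $i$ of every power of $A$ then has a single nonzero entry, contrary to primitivity. Next, $X_A=X_\Om$, where $\Om$ is the set of infinite paths in this graph. On its tree of prefixes, \eqref{eq-t} is solved by $t_\varnothing=(\sum_it_i)^{1/q}$ and $t_u=t_i$ for $u$ ending in $i$. Finally, $|\Pref_k(\Om)|=|A^{k-1}|$, every letter occurs on level $1$, and a prefix ending in $i$ has $\sum_jA(i,j)$ children. So the three parts of Theorem~\ref{th-main} give the remaining assertions.

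\subsection{Scheme of the proof.}
Consider the random walk on the tree of prefixes that starts at the root and moves from $u$ to its child $v$ with probability $t_v/t_u^q$. These probabilities sum to $1$ by \eqref{eq-t}. The walk spells out an infinite sequence, which belongs to $\Om$ because $\Om$ is closed. Fill each progression $J_i$ by an independent copy of the walk, and let $\PP$ be the law of the resulting point of $X_\Om$.

For $x\in X_\Om$ and $k=q^ji$ with $q\nmid i$, let
\[
w(k)=x_ix_{qi}\ldots x_{q^ji}
\]
be the vertex that the $i$-th walk reaches when it writes $x_k$. Define
\[
a_n(x)=\frac1n\sum_{k=1}^n\log t_{w(k)}.
\]
Since $1\le t_u\le m$ for all $u$, we have $0\le a_n(x)\le1$.

\begin{prop}\label{prop-key}
{\rm(i)} For every $x\in X_\Om$ and $n\ge1$,
\begin{equation}\label{eq-key}
-\frac{1}{qn}\log\PP[x_1^{qn}]=s+a_n(x)-a_{qn}(x).
\end{equation}

{\rm(ii)} The sequence $a_n(x)$ converges for $\PP$-almost every $x$.
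\end{prop}

We prove the proposition in Section~\ref{sec-prop}. Theorem~\ref{th-main} is proved in Section~\ref{sec-main}, together with Lemma~\ref{lem-fix}, whose proof depends on nothing else in the paper.

\section{Examples}

\begin{example}[golden mean]
Let $m=q=2$, and let $\rho$ be the real root of $\rho^3=\rho+1$. Then $\dim_H(X_g)=2\log\rho<\dim_M(X_g)$.
\end{example}

Indeed, the equations $t_0^2=t_0+t_1$ and $t_1^2=t_0$ give $t_1=\rho$ and $t_\varnothing=t_0=\rho^2$, and the row sums $2$ and $1$ differ. If $f_n$ is the proportion of ones in $x_1^n$, the right side of \eqref{eq-key} is $(2+f_{2n}-f_n)\log\rho$. Thus the lower bound uses only that a $\PP$-typical sequence has \emph{some} frequency of ones.

\begin{example}[two levels]
Let $D$ be a nonempty set of pairs of letters, and let $\Om$ consist of the sequences $ij000\ldots$ with $(i,j)\in D$. If $r_i$ pairs in $D$ begin with $i$, then $\dim_H(X_\Om)=\frac{q-1}{q}\log\sum_ir_i^{1/q}$.
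\end{example}

Here $t=1$ from level $2$ on, so $t_i=r_i^{1/q}$ on level $1$. Apart from the factor $(q-1)/q$, this is the formula of Bedford \cite{Bed} and McMullen \cite{McM} for a carpet with bases $m$ and $m^q$.

\section{Proof of Proposition~\ref{prop-key}}\label{sec-prop}

\begin{proof}[Proof of part {\rm(i)}]
The probability $\PP[x_1^{qn}]$ is a product of transition probabilities, one for each $k\le qn$. The step that writes $x_k$ ends at $w(k)$. It starts at $w(k/q)$ if $q\mid k$, and at the root for the other $(q-1)n$ values of $k$. Hence
\[
\PP[x_1^{qn}]=\frac{\prod_{k\le qn}t_{w(k)}}{\Bigl(t_\varnothing^{(q-1)n}\prod_{k\le n}t_{w(k)}\Bigr)^{q}}.
\]
Take logarithms and divide by $-qn$.
\end{proof}

For part (ii), partition $\N$ into the {\bf layers} $L_j=\{q^ji:\ q\nmid i\}$, $j\ge0$. The layer $L_j$ has at most $n/q^j$ elements in $[1,n]$, and its density is
\[
\lambda_j=\frac{q-1}{q^{j+1}}.
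\]

\begin{lemma}\label{lem-av}
Let $(b_k)$ be a bounded sequence. Suppose that for each $j$ its mean over $L_j\cap[1,n]$ tends to a limit $\beta_j$ as $n\to\infty$. Then its mean over $\{1,\ldots,n\}$ tends to $\sum_{j\ge0}\lambda_j\beta_j$.
\end{lemma}

\begin{proof}
Write
\[
\frac1n\sum_{k\le n}b_k=\sum_{j\ge0}\ \frac1n\sum_{k\in L_j,\ k\le n}b_k.
\]
The $j$-th term tends to $\lambda_j\beta_j$, and its absolute value is at most $q^{-j}\sup_k|b_k|$. Dominated convergence applies.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Fix $j$. The vertices $w(k)$, $k\in L_j$, are the positions of different walks after $j+1$ steps. So the variables $\log t_{w(k)}\in[0,1]$, $k\in L_j$, are independent and identically distributed, and their means converge almost surely by the strong law of large numbers. Almost surely this happens for all $j$ at once, and then $a_n(x)$ converges by Lemma~\ref{lem-av}.
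\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We use Billingsley's lemma (see \cite{Bill} or \cite[Section 1.4]{BP}). Its standard proof is included for completeness.

\begin{lemma}\label{lem-bill}
Let $\nu$ be a Borel probability measure on $\Sig_m$, let $Y$ be a Borel set with $\nu(Y)=1$, and put $d(x)=\liminf_{n}\bigl(-\frac1n\log\nu[x_1^n]\bigr)$.

{\rm(a)} If $d(x)\le\alpha$ for every $x\in Y$, then $\dim_H(Y)\le\alpha$.

{\rm(b)} If $d(x)\ge\alpha$ for $\nu$-almost every $x$, then $\dim_H(Y)\ge\alpha$.
\end{lemma}

\begin{proof}
A set of diameter $m^{-n}$ lies in a cylinder of that diameter, so we need only consider covers by cylinders. Let $\varepsilon>0$.

(a) For each $N$, the cylinders with $|u|\ge N$ and $\nu[u]\ge m^{-(\alpha+\varepsilon)|u|}$ cover $Y$. At most $m^{(\alpha+\varepsilon)n}$ of them have length $n$. So for this cover $\sum m^{-(\alpha+2\varepsilon)|u|}\le\sum_{n\ge N}m^{-\varepsilon n}$, which tends to $0$ as $N\to\infty$.

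(b) For some $N$, the set $Z$ of those $x\in Y$ with $\nu[x_1^n]\le m^{-(\alpha-\varepsilon)n}$ for all $n\ge N$ has positive measure. In any cover of $Y$ by cylinders of length at least $N$, the ones meeting $Z$ satisfy $\sum m^{-(\alpha-\varepsilon)|u|}\ge\sum\nu[u]\ge\nu(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}{\rm(i)}]
Apply Lemma~\ref{lem-bill} with $\nu=\PP$ and $Y=X_\Om$. For every $x\in X_\Om$, the series $\sum_{\ell\ge0}(a_{q^\ell}(x)-a_{q^{\ell+1}}(x))$ telescopes and has partial sums at most $1$. Its terms therefore have lower limit at most $0$, and \eqref{eq-key} gives $d(x)\le s$.

For almost every $x$ we have $a_n(x)-a_{qn}(x)\to0$ by Proposition~\ref{prop-key}(ii). By \eqref{eq-key}, $-\frac1n\log\PP[x_1^n]\to s$ along the multiples of $q$. The same holds along all $n$, because $\PP[x_1^n]$ is monotone in $n$. Thus $d(x)=s$ almost everywhere.
\end{proof}

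\begin{proof}[Proof of Lemma~\ref{lem-fix}]
The positive vectors bounded away from $0$ and $\infty$ form a complete space in Thompson's metric $\sup_u|\log y_u-\log z_u|$ \cite{Th}, since the logarithm identifies this space with $\ell^\infty(V)$. Define a map $F$ of the space into itself by $(Fy)_u=(\sum_{v:\,uv\in E}y_v)^{1/q}$. As noted in \cite{KPS}, $y\le cz$ implies $Fy\le c^{1/q}Fz$. So $F$ contracts distances by the factor $1/q$, and it has a unique fixed point
\begin{equation}\label{eq-iter}
t=\lim_{n\to\infty}F^n\mathbf 1,
\end{equation}
where $\mathbf 1$ is the vector of ones. The bounds on $t$ hold because $F$ maps $[1,M^{1/(q-1)}]^V$ into itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}{\rm(ii)}]
We must find the limit of $\frac1n\log|\Pref_n(X_\Om)|$. Let $N_j=|\Pref_j(\Om)|$, so that $N_0=1$ and $1\le N_{j+1}/N_j\le m$. No constraint links different progressions, so
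\[
|\Pref_n(X_\Om)|=\prod_{q\nmid i}N_{|J_i\cap[1,n]|}.
\]
When $n$ increases from $k-1$ to $k\in L_j$, one factor changes from $N_j$ to $N_{j+1}$ and the others stay the same. Thus $\log|\Pref_n(X_\Om)|=\sum_{k\le n}b_k$, where $b_k=\log(N_{j+1}/N_j)$ for $k\in L_j$. By Lemma~\ref{lem-av},
\begin{equation}\label{eq-mink2}
\dim_M(X_\Om)=\sum_{j\ge0}\lambda_j\log\frac{N_{j+1}}{N_j}.
\end{equation}
Since $0\le\log N_k\le k$, we may collect terms. The coefficient of $\log N_k$ is $\lambda_{k-1}-\lambda_k=(q-1)^2/q^{k+1}$, which gives \eqref{eq-mink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}{\rm(iii)}]
Let $\av{\cdot}_j$ denote the arithmetic mean over level $j$ of the tree. Summing \eqref{eq-t} over that level gives $N_{j+1}/N_j=\av{t^q}_j/\av{t}_{j+1}$. Substitute this in \eqref{eq-mink2}. As $\lambda_{j-1}=q\lambda_j$ and $\lambda_0\log\av{t^q}_0=s$, we obtain
\[
\dim_M(X_\Om)=s+\sum_{j\ge1}\lambda_j\log\frac{\av{t^q}_j}{\av{t}_j^{\,q}}.
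\]
The regrouping is valid because $1\le t\le m$. By strict convexity of $y^q$, the $j$-th term is nonnegative, and it vanishes exactly when $t$ is constant on level $j$. So the dimensions agree exactly when $t$ is constant on every level.

If $t$ equals $c_j$ on level $j$ for every $j$, then by \eqref{eq-t} each vertex on level $j$ has $c_j^q/c_{j+1}$ children. Conversely, on a spherically symmetric tree $F$ preserves the property of being constant on every level, so $t$ has this property by \eqref{eq-iter}.
\end{proof}

\section{Concluding remarks}

1. The variational principle \cite[Proposition 2.4]{KPS} was not used above, but it now follows quickly. Given a Borel probability measure $\mu$ on $\Om$, let $\PP_\mu$ make the sequences $x|J_i$ independent with law $\mu$. Let $H_j$ be the entropy of the first $j$ letters under $\mu$, and put $s(\mu)=\sum_{j\ge0}\lambda_j(H_{j+1}-H_j)$. The variables $b_k=-\log(\PP_\mu[x_1^k]/\PP_\mu[x_1^{k-1}])$ are nonnegative, and for $k\in L_j$ they are independent and identically distributed with mean $H_{j+1}-H_j$. The strong law, with Fatou's lemma in place of dominated convergence in the proof of Lemma~\ref{lem-av}, shows that $\liminf_n(-\frac1n\log\PP_\mu[x_1^n])\ge s(\mu)$ almost surely. By Lemma~\ref{lem-bill}(b),
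\[
s(\mu)\le\dim_H(\PP_\mu)\le\dim_H(X_\Om),
\]
where $\dim_H(\PP_\mu)$ is the infimum of the dimensions of Borel sets of full measure. When $\mu$ is the law of our walk, the $b_k$ are bounded, and comparing Lemma~\ref{lem-av} with Proposition~\ref{prop-key} gives $s(\mu)=s$. Both inequalities are then equalities.

\medskip

2. The layers explain why an argument designed for carpets works here. Take $q=2$, and view $x\in X_\Om$ as the list $(x|J_1,x|J_3,x|J_5,\ldots)\in\Om^\N$. Putting a new element of $\Om$ at the head of the list moves every digit in $L_j$ to the right by $2^{j+1}$ places. Hence $X_\Om$ is the union of its images under a family of maps, indexed by $\Om$, each of which contracts the $j$-th layer by the factor $m^{-2^{j+1}}$. In this sense $X_\Om$ is a symbolic self-affine sponge with one axis for each layer.

\end{document}
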